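\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal mixing with bounded palenstrophy]{The optimal rate of mixing with bounded palenstrophy in a container}
\author{Claude}
\date{Autonomous unpublished manuscript}

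\begin{abstract}
We determine how fast a passive scalar can be mixed by a divergence-free velocity field which vanishes outside the unit cube of $\R^d$ and is bounded in $\dot W^{s,p}$ uniformly in time, where $s>1$ and $1<p\le\infty$. The answer depends on $\gamma=s-1-1/p$. If $\gamma>0$, no such field mixes a binary datum of finite perimeter exponentially. The best possible decay is $t^{-1/\gamma}$ for the geometric mixing scale and $t^{-3/(2\gamma)}$ for the functional one, that is, $t^{-2}$ and $t^{-3}$ under bounded palenstrophy. Both rates are attained for all times, and the first one by a field which does not depend on the datum. If $\gamma<0$, a single field mixes all data of bounded variation exponentially. On the line $\gamma=0$ we obtain a stretched exponential rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let an incompressible fluid fill the cube $\Q=(0,1)^d$, $d\ge2$, and let its velocity $u$ vanish on $\partial\Q$ and outside $\Q$. A tracer carried by the fluid solves
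\begin{equation}\label{eq:CP}
\begin{cases}\partial_t\rho+\operatorname{div}(u\rho)=0&\text{on }\R_+\times\R^d,\\ \rho(0,\cdot)=\bar\rho&\text{on }\R^d,\end{cases}
\end{equation}
where $\bar\rho$ is bounded, supported in $\overline\Q$, and has zero mean. The progress of mixing is measured by the \emph{geometric mixing scale} $\G(\rho(t))$, which goes back to Bressan \cite{Br}, or by the \emph{functional mixing scale} $\|\rho(t)\|_{\dot H^{-1}}$. The problem of \emph{optimal mixing} is to find the fastest decay of these quantities compatible with a given bound on $u$.

Under a uniform bound in $\dot W^{1,p}$, $p>1$, the decay is at most exponential, by results of Crippa and De Lellis \cite{CDL}, Iyer, Kiselev and Xu \cite{IKX} and Seis \cite{Se}. Examples with exponential decay were given by Alberti, Crippa and Mazzucato \cite{ACM} and by Yao and Zlato\v s \cite{YZ}.

Our subject is a bound on the \emph{palenstrophy}, that is, on the $\dot H^2$ seminorm, and more generally a bound in $\dot W^{s,p}$ with $s>1$. The exponential lower bound remains valid. Crippa and Schulze \cite{CS} raised the question whether it is sharp in the setting described above, as the simulations of Lunasin et al.\ \cite{LLNMD} seemed to indicate. They proved that for flows of \emph{cellular type}, a class modelled on the constructions in \cite{ACM,YZ}, the geometric scale cannot decay faster than $t^{-1/(s-1)}$. A wider class of localized flows is treated in \cite{CS2}.

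In the absence of no-slip walls, exponential mixing with $s>1$ is by now well established. Elgindi and Zlato\v s \cite{EZ} constructed exponential mixers on the cube which slide along the boundary and are bounded in $W^{s,p}$ for a range of exponents with $s<\frac{1+\sqrt5}2$. On the torus, random flows give exponential mixers of any regularity, as shown by Bedrossian, Blumenthal and Punshon-Smith \cite{BBP} and by Blumenthal, Coti Zelati and Gvalani \cite{BCG}; see also \cite{Co,Me}. With no-slip walls, Yao and Zlato\v s \cite{YZ} obtained exponential decay of the geometric scale for $s=1$ and $p<\infty$, and noted that their method gives algebraic rates for $s>1$. On the other hand, models and experiments of Chertkov and Lebedev \cite{CL} and of Gouillart et al.\ \cite{Go} show that a wall slows chaotic mixing down to a power law. To our knowledge, the optimal rate in the setting of \cite{CS} was not known for any $s>1$.

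\medskip\noindent\textbf{Main Result.} Put $\gamma=s-1-\frac1p$, and let $\bar\rho$ take the values $\pm1$ on two sets of finite perimeter which partition $\Q$. If $\gamma>0$, then the fastest decay among \emph{all} velocity fields bounded in $L^\infty_t(\dot W^{s,p})$ is
\begin{equation*}
\G(\rho(t))\simeq t^{-\frac1\gamma}\qquad\text{and}\qquad\|\rho(t)\|_{\dot H^{-1}}\simeq t^{-\frac3{2\gamma}}.
\end{equation*}
If $\gamma<0$, exponential decay is achieved.

\medskip
For these data the question of \cite{CS} therefore has a negative answer under bounded palenstrophy, where the optimal rates are $t^{-2}$ and $t^{-3}$. It has a positive answer for $1<s<1+\frac1p$. The cellular exponent $1/(s-1)$ is the optimal one for the geometric scale exactly when $p=\infty$. Two cases are left open. For $\gamma=0$ we reach a stretched exponential rate and do not decide whether an exponential one is possible. For $\gamma>0$ our lower bounds require a datum with nonzero trace on $\partial\Q$.

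The lower bounds are a quantitative form of the mechanism described in \cite{CL,Go}, and their proof is short: a layer of thickness $h$ along the wall cannot be renewed in less than $ch^{-\gamma}$ units of time. Most of the paper is devoted to showing that this is the only obstruction, with no logarithmic loss and at every time.

The paper is organized as follows. Chapter \ref{s:def} contains the definitions, and Chapter \ref{s:main} the Main Theorem with an outline of its proof. The lower bounds are proved in Chapter \ref{s:lower}. We construct the building blocks of our flows in Chapter \ref{s:blocks} and arrange them in space and time in Chapter \ref{s:scaling}. Chapter \ref{s:optimal} gives the upper bounds for $\gamma\ge0$, and Chapter \ref{s:exp} those for $\gamma<0$. Two lemmas are proved in Appendix \ref{s:app}.

\section{Definitions of mixing scales, tilings and motions}\label{s:def}

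We fix $s>1$, $1<p\le\infty$ and an accuracy parameter $\kappa\in(0,1)$. For integer $s$ we put $\|u\|_{\dot W^{s,p}}=\|\nabla^su\|_{L^p(\R^d)}$. Otherwise $\|u\|_{\dot W^{s,p}}$ is the Gagliardo seminorm of order $s-\lfloor s\rfloor$ of $\nabla^{\lfloor s\rfloor}u$ on $\R^d$, which for $p=\infty$ means the H\"older seminorm. We write $f_B=\fint_Bf$ and $\delta(x)=\dist(x,\partial\Q)$. Identities between sets are understood up to null sets.

\begin{definition}[Data and admissible fields]
A \emph{datum} is a function $\bar\rho$ which vanishes outside $\Q$ and satisfies $\|\bar\rho\|_\infty=1$ and $\int\bar\rho=0$. A measurable velocity field $u$ is \emph{admissible} if, for almost every $t$, the field $u(t)$ is divergence-free in $\R^d$, vanishes outside $\Q$, and satisfies $\|u(t)\|_{\dot W^{s,p}}\le1$.
\end{definition}

For such $\bar\rho$ and $u$, problem \eqref{eq:CP} has a unique bounded solution. It is weakly continuous in time and $\|\rho(t)\|_\infty=1$, see \cite{DL}.

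\begin{definition}[Mixing scales]
The geometric mixing scale $\G(\rho)$ is the infimum of the $\epsilon>0$ such that $|\fint_{B_\epsilon(x)}\rho|\le\kappa\|\rho\|_\infty$ for all $x\in\R^d$. The functional mixing scale is
\[
\|\rho\|_{\dot H^{-1}}=\sup\Big\{\int\rho\,\xi\ :\ \xi\in C_c^\infty(\R^d),\ \|\nabla\xi\|_{L^2}\le1\Big\}.
\]
\end{definition}

\begin{definition}[Tilings]
Let $\lambda=1/b$, where $b$ is a large even integer. We denote by $\T_j$ the tiling of $\Q$ by cubes of side $\lambda^j$, and by $\B_j\subset\T_j$ the set of tiles whose closure meets $\partial\Q$. For $S\in\B_j$ we call $j$ the \emph{level} of $S$ and put
\begin{gather*}
S^1=S\cap\{\delta>\lambda^{j+1}\},\qquad S^2=S\cap\{\delta>\lambda^{j+2}\},\\
S^*=\{x:\dist_\infty(x,S^2)<\lambda^{j+2}/4\}.
\end{gather*}
\end{definition}

These three sets are boxes in $\Q$, and they have finitely many shapes up to translation and dilation. There are at most $2d\lambda^{(1-d)j}$ tiles in $\B_j$, and their boxes $S^1$ partition $\{\lambda^{j+1}<\delta<\lambda^j\}$. Two boxes $S^*$ can meet only if their levels differ by at most two.

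\begin{definition}[Motions]
Let $m=\lfloor s\rfloor+1$. A \emph{motion of length $L$ in an open set $U$} is a divergence-free field $v$ on $[0,L]\times\R^d$, smooth in $x$ and supported in a compact subset of $U$, with $\|v(t)\|_{C^m}\le1$. Its \emph{end map} is its flow at time $L$. Its \emph{copy at scale $\ell$} around $x_0$ is the field $\ell\,v(t,(x-x_0)/\ell)$.
\end{definition}

Lengths add under composition, and a motion can be lengthened by a period of rest. Our random motions will all have deterministic length.

\begin{lemma}\label{l:scale}
Let $u$ be a sum of at most $C\ell^{1-d}$ copies of motions at scale $\ell$, with disjoint supports of diameter at most $C\ell$. Then $\|u(t)\|_{\dot W^{s,p}}\le C'\ell^{-\gamma}$.
\end{lemma}

\begin{proof}
The support has measure $O(\ell)$, so $\|\nabla^iu(t)\|_{L^p}\le C'\ell^{1-i+1/p}$ for $i\le m$. Interpolate between $i=m-1$ and $i=m$.
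\end{proof}

\section{Main result and sketch of the proof}\label{s:main}

For $\bar\rho\in BV(\Q)$ we denote by $\tr\bar\rho$ the interior trace on $\partial\Q$. We refer to \cite{AFP} for standard facts on $BV$ functions.

\begin{mainthm}
Let $d\ge2$, $s>1$, $1<p\le\infty$ and $\gamma=s-1-\frac1p$. The following estimates hold for all $t\ge0$, with positive constants depending only on $d,s,p,\kappa$ and the datum.
\begin{itemize}
\item[(i)] Let $\gamma>0$ and let $\bar\rho\in BV(\Q)$ be a datum with $\tr\bar\rho\not\equiv0$. For every admissible field,
\[
\|\rho(t)\|_{\dot H^{-1}}\ge c(1+t)^{-\frac3{2\gamma}}.
\]
If $\|\tr\bar\rho\|_\infty>\kappa$, then also $\G(\rho(t))\ge c(1+t)^{-\frac1\gamma}$.
\item[(ii)] Let $\gamma>0$. There is one admissible field such that, for every datum which is continuous almost everywhere,
\[
\G(\rho(t))\le C(1+t)^{-\frac1\gamma}.
\]
\item[(iii)] Let $\gamma>0$. For every datum $\bar\rho\in BV(\Q)$ there is an admissible field such that
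\[
\G(\rho(t))\le C(1+t)^{-\frac1\gamma}\qquad\text{and}\qquad\|\rho(t)\|_{\dot H^{-1}}\le C(1+t)^{-\frac3{2\gamma}}.
\]
\item[(iv)] If $\gamma=0$, then \textup{(ii)} and \textup{(iii)} hold with all right-hand sides replaced by $C\exp(-ct^{1/(3d+2)})$.
\item[(v)] If $\gamma<0$, there is one admissible field such that $\G(\rho(t))+\|\rho(t)\|_{\dot H^{-1}}\le Ce^{-ct}$ for every datum $\bar\rho\in BV(\Q)$.
\end{itemize}
\end{mainthm}

\begin{remark}[binary data]
If $\bar\rho\in BV(\Q)$ takes only the values $\pm1$, then $|\tr\bar\rho|=1$ almost everywhere. Thus (i) and (iii) determine both optimal rates up to constants, for every $\kappa$.
\end{remark}

The upper bounds for $\gamma>0$ are obtained in three steps. Let $h=t^{-1/\gamma}$ be the thickness of the layer which is still frozen at time $t$.

\emph{Step 1: Interior boundaries are cheap.} A box inside $\Q$ can be mixed to accuracy $e^{-n}$ by a random motion of length polynomial in $n$, whose end map is the identity outside the box (Theorem \ref{t:mixer}). The motion drags the surrounding fluid along and then returns it. A cellular flow is not allowed to do this, and it pays the price of a wall at the boundary of every cell.

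\emph{Step 2: Graded effort.} A box at distance $\lambda^{-k}h$ from the wall is mixed with $n\simeq k$. Stirring all such boxes is cheaper by a factor $\lambda^{\gamma k}$ than stirring at distance $h$, so the total time is $O(h^{-\gamma})$. The many boxes with small $k$ rule out a union bound, and we select the random outcomes by a local argument (Lemma \ref{l:select}).

\emph{Step 3: Control of the averages.} Mixing a box does not change its average. For (ii) we use overlapping boxes, so that the averages relax to zero. For (iii) we make them vanish exactly (Lemma \ref{l:balance}). In particular the frozen layer is screened by adjacent material of the opposite sign, which lowers its contribution to the $\dot H^{-1}$ norm from $h$ to $h^{3/2}$.

\section{Minimal cost of renewing a boundary layer}\label{s:lower}

In this chapter we prove part (i). We write $x=(x',x_d)$ and $L_h=\Q\cap\{x_d<h\}$, with $0<h<1$.

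\begin{lemma}\label{l:layer}
If $u$ vanishes outside $\Q$, then $\|u\|_{L^1(L_h)}\le Ch^{2+\gamma}\|u\|_{\dot W^{s,p}}$.
\end{lemma}

\begin{proof}
Cover $L_h$ by disjoint cubes $D$ of side $2h$ centred on $\{x_d=0\}$. The function $\nabla^{\lfloor s\rfloor}u$ vanishes on the lower half of $D$. Restricting one variable of the Gagliardo integral to that half gives
\[
\|\nabla^{\lfloor s\rfloor}u\|_{L^p(D)}\le Ch^{s-\lfloor s\rfloor}\|u\|_{\dot W^{s,p}(D)}.
\]
The same inequality is immediate if $s$ is an integer or $p=\infty$. Integrating $\lfloor s\rfloor$ times in $x_d$ and summing over the cubes, we get $\|u\|_{L^p(L_h)}\le Ch^s\|u\|_{\dot W^{s,p}}$. H\"older's inequality contributes a factor $h^{1-1/p}$, and $s+1-1/p=2+\gamma$.
\end{proof}

\begin{proof}[Proof of part \textup{(i)}]
After a symmetry of the cube and possibly a change of sign, there is $\chi\in C_c^\infty((0,1)^{d-1})$ with $\chi\ge0$, $\int\chi=1$ and
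\[
a:=\int\chi(x')\tr\bar\rho(x',0)\,dx'>0.
\]
If $\|\tr\bar\rho\|_\infty>\kappa$ we can arrange that $a>\kappa$. Fix $a'\in(0,a)$, with $a'>\kappa$ in the latter case. Take $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$ and $\int\beta=1$, and put $\xi(x)=\chi(x')\beta(x_d/h)$. Then
\[
\int\xi=h,\qquad\|\nabla\xi\|_\infty\le Ch^{-1},\qquad\|\nabla\xi\|_{L^2}\le Ch^{-1/2},\qquad\|\nabla\xi\|_{L^1}\le C,
\]
and $h^{-1}\int\bar\rho\,\xi\to a$ as $h\to0$. Equation \eqref{eq:CP} and Lemma \ref{l:layer} give
\begin{equation}\label{eq:flux}
\Big|\int\rho(t)\xi-\int\bar\rho\,\xi\Big|\le\int_0^t\!\!\int|u\cdot\nabla\xi|\le Cth^{1+\gamma}.
\end{equation}
Choose $h=c_0(1+t)^{-1/\gamma}$ with $c_0$ small. Then $\int\rho(t)\xi\ge a'h$, and hence $\|\rho(t)\|_{\dot H^{-1}}\ge ch^{3/2}$.

Now suppose that all averages of $\rho(t)$ on balls of radius $\epsilon$ are at most $\kappa$, and put $\xi_\epsilon(x)=\fint_{B_\epsilon(x)}\xi$. By Fubini's theorem $\int\rho(t)\xi_\epsilon\le\kappa h$. Therefore
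\[
a'h\le\kappa h+\|\xi-\xi_\epsilon\|_{L^1}\le\kappa h+C\epsilon .
\]
If $a'>\kappa$, this gives $\G(\rho(t))\ge ch$.
\end{proof}

\begin{remark}[palenstrophy measured inside the cube]
For $s=p=2$ the optimal rates are unchanged if we only ask that $u(t)\in H^2(\Q)\cap H^1_0(\Q)$ be divergence-free with $\|\nabla^2u(t)\|_{L^2(\Q)}\le1$. Indeed, $u_d$ and $\partial_du_d=-\sum_{i<d}\partial_iu_i$ both have zero trace on $\{x_d=0\}$. Hence $\|u_d\|_{L^2(L_h)}\le Ch^2$, while $\|u\|_{L^2(L_h)}\le Ch$. The tangential derivatives of $\xi$ are bounded, so \eqref{eq:flux} still holds with $\gamma=\frac12$.
\end{remark}

\section{Basic building blocks}\label{s:blocks}

We study random maps through the joint motion of two particles, as in \cite{DKK,BBP,BCG}. The estimates rest on inequalities of Hardy--Poincar\'e type on the space of pairs. A related $L^2$ approach, for random cellular flows on the torus, is due to Navarro-Fern\'andez and Seis \cite{NS}.

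For $g\in L^2(\R^d\times\R^d)$, a set $B$ and a random volume-preserving map $\Phi$, define
\[
V_B(g)=\int_{\R^d}\int_B\Big|g(x,y)-\fint_Bg(\cdot,y)\Big|^2dx\,dy,\qquad
\cE_\Phi(g)=\E\iint|g(\Phi x,\Phi y)-g(x,y)|^2\,dx\,dy.
\]

\subsection{Local stirring}

\begin{lemma}\label{l:stir}
Let $B$ be the unit ball. There are constants $K,C$ and a random motion of length $C$ in $KB$ whose end map $\Phi$ satisfies, for every $g\in L^2$,
\begin{equation}\label{eq:stir}
V_B(g)\le C\,\E\int_{\R^d}\int_{KB}|g(\Phi x,\Phi y)-g(x,y)|^2\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_1$ be a motion's end map, supported in $4B$, which on $B$ is the translation by a vector uniformly distributed in $2B$. Let $\Phi_2$ agree on $12B$ with $x\mapsto Lx+a$. Here $L$ is distributed according to Haar measure on $\{L\in SL_d(\R):\|L\|\le5\}$, and $a$ is independent and uniform in $24B$. By polar decomposition, these affine maps are generated by divergence-free affine fields with bounded coefficients. Cutting off the antisymmetric potentials of these fields produces motions of bounded length in a fixed ball $KB$. Let $\Phi$ be $\Phi_1$ or $\Phi_2$, each with probability $\frac12$.

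If $x\in B$ and $y\notin4B$, then $\Phi_1y=y$, and the law of $\Phi_1x$ dominates a fixed multiple of Lebesgue measure on $B$. This bounds the contribution of $y\notin4B$ to $V_B(g)$.

For the remaining pairs consider the shells
\[
X_k=\{(x,y):x\in4B,\ 2^{2-k}<|y-x|\le2^{3-k}\},\qquad k\ge0.
\]
They cover $B\times4B$, and $|X_k|=c2^{-dk}$. For a unit vector $e$, the law of $Le$ does not depend on $e$. Its density is bounded below on $\{\frac12\le|z|\le4\}$, because $L\mapsto Le$ is a submersion and each such $z$ is attained with $\|L\|\le4$. Given $L$ and $x\in4B$, the density of $Lx+a$ is bounded below on $4B$. Consequently, for $(x,y)\in X_k$, the law of $(\Phi_2x,\Phi_2y)$ dominates a fixed multiple of the uniform distribution on $X_k$, and also of that on $X_{k-1}$ if $k\ge1$.

Let $g_k$ be the average of $g$ on $X_k$. By Jensen's inequality, the right-hand side of \eqref{eq:stir} controls
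\[
\sum_{k\ge0}\iint_{X_k}|g-g_k|^2+\sum_{k\ge1}2^{-dk}|g_k-g_{k-1}|^2.
\]
Young's inequality for convolutions gives $\sum2^{-dk}|g_k-g_0|^2\le C\sum2^{-dk}|g_k-g_{k-1}|^2$. We therefore control $\iint_{B\times4B}|g-g_0|^2$, which bounds the contribution of $y\in4B$ to $V_B(g)$.
\end{proof}

Inequality \eqref{eq:stir} is invariant under translations and dilations. For any ball $B$ we call the corresponding copy of this motion the \emph{stirrer} of $B$.

Two elementary observations will turn \eqref{eq:stir} into decay. Let $W=(0,1)^d$, and extend functions on $W\times W$ by zero. Suppose that $\Omega,B_1,B_2,\ldots\subset W$ satisfy
\begin{equation}\label{eq:P1}
\int_\Omega|f-f_\Omega|^2\le\Lambda\sum_i\int_{B_i}|f-f_{B_i}|^2\qquad\text{for all }f\in L^2(W).
\end{equation}
The variance of a function on $W\times W$ is at most the sum of its mean variances in each variable. Hence every bounded symmetric $g$ with zero mean satisfies
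\begin{equation}\label{eq:P2}
\|g\|_{L^2}^2\le2\Lambda\sum_iV_{B_i}(g)+8|W\setminus\Omega|\,\|g\|_\infty^2 .
\end{equation}

Next, let $\Phi$ preserve $W$ and be the identity outside $W$. The \emph{lazy version} of $\Phi$ equals $\Phi$ or the identity, each with probability $\frac12$. Its two-point operator $\cP g=\frac12g+\frac12\E\,g(\Phi\cdot,\Phi\cdot)$ preserves symmetry and the mean, and does not increase the supremum norm. Jensen's inequality and the parallelogram law give
\begin{equation}\label{eq:lazy}
\|\cP g\|_{L^2}^2\le\|g\|_{L^2}^2-\tfrac14\cE_\Phi(g).
\end{equation}
If $\Psi$ is the composition of $M$ independent copies of the lazy version and $\int_Wf=0$, then
\begin{equation}\label{eq:second}
\E\Big(\int_Wf\cdot(h\circ\Psi)\Big)^2=\iint(f\otimes f)\,\cP^Mg\le\|f\|_{L^2}^2\|\cP^Mg\|_{L^2},\qquad g=h\otimes h-(h_W)^2 .
\end{equation}

\subsection{Mixing a box and restoring its surroundings}

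\begin{theorem}\label{t:mixer}
Let $D$ be an open box and $U$ an open neighbourhood of $\overline D$. For every $n\ge1$ there is a random motion in $U$, of length $Cn^{3d}$, whose end map $\Psi$ is the identity outside $D$ and satisfies
\begin{equation}\label{eq:mixer}
\E\Big(\fint_Df\cdot(h\circ\Psi)\Big)^2\le e^{-n}\|f\|_\infty^2\|h\|_\infty^2\qquad\text{whenever }\int_Df=0.
\end{equation}
The constant $C$ depends only on $D$, $U$ and $m$.
\end{theorem}

\begin{proof}
After an affine change of variables we have $D=W$. We may assume that $n$ is large. Put
\[
\eta=e^{-3n},\qquad\Omega=\{x\in W:|\sin2\pi x_i|\ge\eta\text{ for all }i\},\qquad Z=[\tfrac15,\tfrac45]^d .
\]
Then $|W\setminus\Omega|\le C\eta$.

\emph{Step 1: Transport to the centre.} Let $\chi\in C_c^\infty(U)$ equal one near $\overline W$. For $i<d$, let $T_i^t$ be the flow in the variables $(x_i,x_{i+1})$ with stream function
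\[
\psi_i(x)=\chi(x)\sin(2\pi x_i)\sin(2\pi x_{i+1}).
\]
It preserves $W$, where each planar section consists of four vortices separated by nondegenerate saddles. An orbit on $\{|\psi_i|=a\}$, $0<a\le1$, closes up within time $C\log(2/a)$. It meets the segment from the centre of its vortex to $(\frac12,\frac12)$. At the meeting point both coordinates lie in $[\frac14,\frac34]$, and both sines have modulus $\sqrt a$.

The logarithmic derivatives of the two sines along the flow are bounded. Hence, if we round the meeting time to a multiple of a small constant $\tau$, both coordinates still lie in $[\frac15,\frac45]$ and both sines have modulus at least $\sqrt a/2$. We do this for $i=1,\dots,d-1$ in turn. It follows that every point of $\Omega$ is sent into $Z$ by one of the maps
\[
Y_{\mathbf t}=T_{d-1}^{t_{d-1}}\circ\dots\circ T_1^{t_1},\qquad\mathbf t\in(\tau\mathbb Z\cap[0,Cn])^{d-1}.
\]
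We take $\tau$ so small that $|Z\cap T_i^{-\tau}Z|\ge|Z|/2$ for all $i$.

\emph{Step 2: A Poincar\'e inequality.} Cover $Z$ by finitely many open balls $B_l$ which meet $Z$ and satisfy $KB_l\subset W$. The sets $Y_{\mathbf t}^{-1}(B_l)$ cover $\Omega$, and their number is $N\le Cn^{d-1}$. Join two of them if their intersection has measure at least $c$.

For a small $c$ independent of $n$, the resulting graph is connected. The sets with a given $\mathbf t$ are connected to each other because $Z$ is connected. If $\mathbf t'$ is obtained by lowering the last nonzero entry $t_i$ of $\mathbf t$ by $\tau$, then
\[
|Y_{\mathbf t}^{-1}Z\cap Y_{\mathbf t'}^{-1}Z|=|T_i^{-\tau}Z\cap Z|\ge|Z|/2,
\]
so some set indexed by $\mathbf t$ is joined to one indexed by $\mathbf t'$.

If $B$ and $B'$ are joined, then $|f_B-f_{B'}|\le C\|f-f_B\|_{L^2(B)}+C\|f-f_{B'}\|_{L^2(B')}$. Summing along paths to a fixed vertex yields \eqref{eq:P1} for this family, with $\Lambda\le CN^2$.

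\emph{Step 3: Iteration.} Let $\Phi_l$ be the end map of the stirrer of $B_l$. Choose $(\mathbf t,l)$ uniformly at random and put
\[
\Phi=Y_{\mathbf t}^{-1}\circ\Phi_l\circ Y_{\mathbf t}.
\]
This is the end map of a motion of length $Cn$ in $U$. It is the identity outside $W$, since $Y_{\mathbf t}$ preserves $W$. By \eqref{eq:stir} and a volume-preserving change of variables,
\[
\sum_{\mathbf t,l}V_{Y_{\mathbf t}^{-1}(B_l)}(g)\le CN\cE_\Phi(g).
\]
Together with \eqref{eq:P2} and \eqref{eq:lazy}, this gives, for symmetric $g$ with zero mean,
\[
\|\cP g\|_{L^2}^2\le\|g\|_{L^2}^2-cN^{-3}\big(\|g\|_{L^2}^2-C\eta\|g\|_\infty^2\big).
\]
After $M\le CN^3n$ iterations we have $\|\cP^Mg\|_{L^2}\le C\eta^{1/2}\|g\|_\infty$. For large $n$, \eqref{eq:mixer} now follows from \eqref{eq:second}. The total length is at most $CMn\le Cn^{3d-1}$.
\end{proof}

\section{Scaling analysis}\label{s:scaling}

In this chapter and the next, $\gamma\ge0$. Fix $\nu\in\{1,2\}$. Our flows consist of consecutive \emph{stages} $J=0,1,2,\dots$. Stage $J$ runs through the levels $j=0,1,\dots,J$ in this order. For every $S\in\B_j$ it contains one \emph{operation} $o=(S,J)$. This is a copy at scale $\lambda^j$ of a motion from Theorem \ref{t:mixer}, which mixes the box $S^\nu$ within the neighbourhood $S^*$, with
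\[
n=Ak,\qquad k=J-j+1.
\]
We call $k$ the \emph{order} of the operation. The constant $A$ is fixed in Lemma \ref{l:select}.

We split $\B_j$ into $2^d$ classes according to the parity of the position of the tiles. Within a class the sets $S^*$ are disjoint, and we perform the operations of a class simultaneously. We call this a \emph{round}. The end map of a round is the identity outside its boxes $S^\nu$. For $\nu=1$, stage $J$ will also begin with a \emph{preliminary step}: in each tile of $\B_J$ we perform a copy at scale $\lambda^J$ of a motion of bounded length, which may depend on all earlier choices.

We slow down each round of level $j$ by a factor $C\lambda^{-\gamma j}$, and the preliminary step by a factor $C\lambda^{-\gamma J}$. By Lemma \ref{l:scale} the resulting field is admissible. Stage $J$ lasts at most
\[
C\sum_{j=0}^J\lambda^{-\gamma j}(J-j+1)^{3d}\le\begin{cases}C\lambda^{-\gamma J}&\text{if }\gamma>0,\\ C(J+1)^{3d+1}&\text{if }\gamma=0.\end{cases}
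\]
Consequently, whenever $t$ belongs to stage $J$,
\begin{equation}\label{eq:time}
\lambda^J\le\begin{cases}C(1+t)^{-1/\gamma}&\text{if }\gamma>0,\\ C\exp(-ct^{1/(3d+2)})&\text{if }\gamma=0.\end{cases}
\end{equation}

It remains to fix an outcome for each random motion. Let $\varphi_1,\varphi_2,\dots$ be initial values with $|\varphi_i|\le1$. For an operation $o=(S,J)$, let $\mu_i(o)$ be the average on $S^\nu$ of the solution issued from $\varphi_i$, at the beginning of the round containing $o$. At the end of that round we write this solution on $S^\nu$ as
\[
\mu_i(o)+\sigma_i(o).
\]
The fluctuation $\sigma_i(o)$ has zero mean and is bounded by $2$. The next lemma says that it has small local averages, also while it is being dragged by later rounds.

\begin{lemma}[Choice of the outcomes]\label{l:select}
If $A=A(d,b,m)$ is large enough, the outcomes can be chosen so that the following holds. Let $o=(S,J)$ have level $j$ and order $k$, let $i\le k$, and let $P\in\T_{j+2}$ lie in $S^\nu$. Let $X$ be the identity, or the flow from the beginning of a later round of stage $J$ or $J+1$ to any instant of that same round. Then
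\begin{equation}\label{eq:select}
\Big|\fint_q\big(\sigma_i(o)\one_P\big)\circ X^{-1}\Big|\le\lambda^{2k}\qquad\text{for all }q\in\T_{j+2k}.
\end{equation}
\end{lemma}

The proof is given in Appendix \ref{a:select}. We will also use that such a map $X$ moves the points of a box $S^\nu$ of level $j$ by at most $C\lambda^j$. This holds because only operations of levels $j-2,\dots,j+2$ can touch that box.

\section{Optimal mixers}\label{s:optimal}

\subsection{A universal mixer for the geometric scale}

We take $\nu=2$, with no preliminary steps, and $b$ large depending on $d$. Let $\varphi_1,\varphi_2,\dots$ enumerate the functions $\one_q-|q|\one_\Q$, where $q$ runs through the tiles of all levels. Choose the outcomes by Lemma \ref{l:select}.

For $S\in\B_j$ with $j\ge1$, let $\hat S\in\B_{j-1}$ be the tile containing $S$. The box $S^1$ lies in $S^2$ and in $\hat S^2$, and it is disjoint from all other boxes that we mix. The set $S^2\setminus S^1$ is the union of the boxes $R^1$ with $R\in\B_{j+1}$ and $R\subset S$. It occupies a fraction at most $C_d\lambda$ of $S^2$, where $C_d$ depends only on $d$.

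\begin{lemma}\label{l:means}
Every operation $o$ of order $k$ satisfies $|\mu_i(o)|\le4^{i+2-k}$ for all $i$.
\end{lemma}

\begin{proof}
Fix $i$ and argue by induction in chronological order. If the claim holds for an operation of order $k'$, then at the end of its round the average of the solution on any union of its tiles $P$ is at most $2\cdot4^{i+2-k'}$ in modulus. This follows from \eqref{eq:select} if $i\le k'$, and is trivial otherwise.

Let $o=(S,J)$ have level $j$ and order $k$. We may assume $k>i+2$. Suppose first that $j\ge1$. Then $S^1$ was last mixed by $(\hat S,J)$, which has order $k+1$. Each $R^1\subset S^2\setminus S^1$ was last mixed by $(R,J-1)$, which has order $k-2$. For small $\lambda$ we obtain
\[
|\mu_i(o)|\le2\cdot4^{i+1-k}+2C_d\lambda\,4^{i+4-k}=\big(\tfrac12+32C_d\lambda\big)4^{i+2-k}\le4^{i+2-k}.
\]

If $j=0$, then $k=J+1$ and $S^2=\{\delta>\lambda^2\}$. The solution has zero mean, so it suffices to estimate its integral over $\{\delta<\lambda^2\}$. This set consists of $\{\delta<\lambda^J\}$ and of the boxes $R^1$ of levels $l=2,\dots,J-1$, which were last mixed with order $J-l$. The modulus of the integral is thus at most
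\[
\sum_{l=2}^J2d\lambda^l\cdot2\cdot4^{i+2-J+l}\le C_d\lambda^24^{i-J}.
\]
Since $|S^2|\ge\frac12$, the claim follows for small $\lambda$.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)} and of its analogue in \textup{(iv)}]
Fix $i$ and $k_0\ge i$. Let $t$ belong to stage $J$, and let $X$ be the flow from the beginning of the current round to time $t$. If $S\in\B_j$ and $j\le J-k_0$, then the last completed operation acting on $S^1$ is one of $(S,J-1)$, $(\hat S,J)$ and $(S,J)$. Call it $o_S$. Its order is at least $J-j$, and the tiles $q$ in its estimate \eqref{eq:select} subdivide those of $\T_J$. The solution issued from $\varphi_i$ is, at time $t$,
\[
\sum_S\mu_i(o_S)\one_{X(S^1)}+\sum_S\big(\sigma_i(o_S)\one_{S^1}\big)\circ X^{-1}+w,
\]
where $S$ runs through the boundary tiles of levels $j\le J-k_0$.

The first sum is bounded pointwise by $4^{i+2-k_0}$. The second is bounded by $2$. Each tile of $\T_J$ meets boundedly many sets $X(S^1)$ of each level, so by \eqref{eq:select} the average of the second sum on that tile is at most $C\sum_{k\ge k_0}\lambda^{2k}$ in modulus. The remainder $w$ is bounded by $1$ and supported in $\{\delta\le C\lambda^{J-k_0}\}$. Hence the average of the solution on any ball of radius $M\lambda^J$, $M\ge1$, has modulus at most
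\[
4^{i+2-k_0}+C\lambda^{2k_0}+C\lambda^{-k_0}M^{-1}.
\]
Since $k_0$ is arbitrary, these averages tend to zero as $M\to\infty$, uniformly in $t$ and in the centre of the ball. The same is then true for finite linear combinations of the $\varphi_i$.

Let $\bar\rho$ be a datum which is continuous almost everywhere. It is Riemann integrable, so there are functions $f^-\le\bar\rho\le f^+$, constant on the tiles of some tiling, with $|\int f^\pm|\le\kappa/2$. The functions $f^\pm-(\int f^\pm)\one_\Q$ are finite linear combinations of the $\varphi_i$, and transport preserves order. Thus $\G(\rho(t))\le M\lambda^J$ for some $M=M(\bar\rho,\kappa)$. We conclude by \eqref{eq:time}.
\end{proof}

\begin{remark}
Any countable family of data can be added to the list $(\varphi_i)$. In particular, the geometric rate $t^{-1/\gamma}$ can be reached for every single datum, with no regularity assumption.
\end{remark}

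\subsection{An optimal mixer for both scales}

The next lemma takes the place of a cellular building block. It is used only in tiles which touch the wall.

\begin{lemma}[Exact balancing]\label{l:balance}
Let $\bar\rho\in BV(\Q)$ be a datum. For every sufficiently large even $b$ there are a constant $C$ and a class $\mathcal F\ni\bar\rho$ of functions on $\Q$, with zero mean and bounded by $1$, which have the following property. For each $f\in\mathcal F$ there is a motion of length $C$ in $\Q$, with end map $\Theta$, such that
\begin{itemize}
\item[(a)] $f\circ\Theta^{-1}$ has zero mean on every tile of $\T_1$;
\item[(b)] the restriction of $f\circ\Theta^{-1}$ to any tile of $\B_1$, rescaled to $\Q$, belongs to $\mathcal F$.
\end{itemize}
\end{lemma}

The proof is given in Appendix \ref{a:balance}.

\begin{proof}[Proof of part \textup{(iii)} and of its analogue in \textup{(iv)}]
We take $\nu=1$ and $\varphi_i=\bar\rho$ for all $i$. The preliminary step of stage $J$ applies Lemma \ref{l:balance} in each tile of $\B_J$. This can be iterated, because the end maps of the rounds of stage $J$ are the identity on the tiles of $\B_{J+1}$. The boxes $S^1$ of all levels are pairwise disjoint, and each has zero mean before it is first mixed. So $\mu_i(o)=0$ for every operation.

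Let $t$ belong to a round of stage $J$. At the beginning of that round, cut the solution along the partition of $\Q$ into the boxes $S^1$ of levels $j<J$ and the tiles $S\in\B_J$. Transport the pieces to time $t$. If $t$ belongs to the preliminary step, simply cut $\rho(t)$ along this partition. In both cases
\[
\rho(t)=\sum_{j=0}^J\sum_{S\in\B_j}\rho_S .
\]
The functions $\rho_S$ live on disjoint sets, are bounded by $1$, and have zero integral. For $S\in\B_j$, the support of $\rho_S$ lies in a cube $U_S\subset\R^d$ of side $C\lambda^j$, aligned with the grid of level $j$. The cubes $U_S$ of level $j$ have bounded overlap and total measure at most $C\lambda^j$. With $k=J-j$ we have
\begin{equation}\label{eq:atoms}
\Big|\fint_q\rho_S\Big|\le C\lambda^{2k}\qquad\text{for all }q\in\T_{j+2k}.
\end{equation}
This is trivial for $k=0$. For $k\ge1$ it follows from \eqref{eq:select}, since $S^1$ was last mixed with order $k$ or $k+1$.

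Let $\xi$ be a test function. Summing over the tiles $q\in\T_{j+2k}$ in $U_S$, and using \eqref{eq:atoms} and the Poincar\'e inequality in $q$ and in $U_S$, we find
\[
\Big|\int\rho_S\,\xi\Big|\le\sum_q\int_q|\xi-\xi_q|+\sum_q\Big|\fint_q\rho_S\Big|\int_q|\xi-\xi_{U_S}|\le C\lambda^{j+2k}\|\nabla\xi\|_{L^1(U_S)}.
\]
The Cauchy--Schwarz inequality on each level now gives
\[
\Big|\int\rho(t)\,\xi\Big|\le C\sum_{j=0}^J\lambda^{2J-j}\lambda^{j/2}\|\nabla\xi\|_{L^2}\le C\lambda^{3J/2}\|\nabla\xi\|_{L^2}.
\]

For the geometric scale, consider a ball of radius $M\lambda^J$ and an integer $k_0\ge1$. By \eqref{eq:atoms}, the sum of the $\rho_S$ with $k\ge k_0$ has average $O(\lambda^{2k_0})$ on each tile of $\T_J$. It therefore contributes at most $C\lambda^{2k_0}+CM^{-1}$ to the average on the ball. Each remaining $\rho_S$ has zero integral and support of diameter at most $C\lambda^{J-k_0}$, so it contributes only if $U_S$ meets the boundary of the ball. Together these terms contribute at most $C\lambda^{-k_0}M^{-1}$. Choosing first $k_0$ and then $M$ large, we get $\G(\rho(t))\le M\lambda^J$. Both estimates now follow from \eqref{eq:time}.
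\end{proof}

\section{Exponential mixing below the threshold}\label{s:exp}

When $\gamma<0$, the costs in Lemma \ref{l:scale} are summable over dyadic scales. We can then stir at all distances from the wall at once.

\begin{proof}[Proof of part \textup{(v)}]
Subdivide the Whitney cubes of $\Q$ a fixed number of times. Replace each small cube by the concentric ball whose radius is its diameter. This gives a cover of $\Q$ by balls $B_i$, with radii comparable to their distance from $\partial\Q$, such that $2KB_i\subset\Q$. The balls split into finitely many classes, in each of which the $KB_i$ are disjoint.

We check \eqref{eq:P1} with $\Omega=W=\Q$ by the usual chain argument. Following the segment from the centre of a ball $B$ to the centre of $\Q$, we find a chain of balls from $B$ to a fixed central ball $B_*$. Consecutive balls overlap in a fixed fraction of their measures. The chain has boundedly many balls of each dyadic size, and $B\subset CB'$ for each of its members $B'$. Fix $\alpha\in(\frac{d-1}d,1)$. Telescoping and the Cauchy--Schwarz inequality give
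\[
|B|\,|f_B-f_{B_*}|^2\le C\sum_{B'\text{ in the chain}}\Big(\frac{|B|}{|B'|}\Big)^\alpha\int_{B'}|f-f_{B'}|^2 .
\]
Given $B'$, there are at most $C2^{(d-1)k}$ balls $B\subset CB'$ whose radius is about $2^{-k}$ times that of $B'$. Since $d\alpha>d-1$, summing over $B$ proves \eqref{eq:P1} with a finite $\Lambda$.

Choose a class uniformly at random. In each of its balls, independently, run the stirrer with probability $\frac12$ and rest otherwise. Let $\Phi$ be the end map. The velocity field is uniformly Lipschitz. By Lemma \ref{l:scale} its $\dot W^{s,p}$ seminorm is at most $C\sum_{k\ge0}2^{\gamma k}<\infty$, so it is admissible after a fixed slowdown.

For $x\in KB_i$ and any $y$, the following event has probability bounded below: the stirrer of $B_i$ runs, and no other stirrer whose ball $KB_l$ contains $y$ runs. On this event the pair $(x,y)$ is moved by the stirrer of $B_i$ alone. Hence \eqref{eq:stir} gives $\sum_iV_{B_i}(g)\le C\cE_\Phi(g)$. Let $\Psi_N$ be the composition of the first $N$ terms of a sequence of independent lazy versions of $\Phi$. By \eqref{eq:P2}--\eqref{eq:second}, for bounded $f,h$ with $\int_\Q f=0$,
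\[
\E\Big(\int_\Q f\cdot(h\circ\Psi_N)\Big)^2\le e^{-cN}\|f\|_{L^2}^2\|h\|_{L^2}^2 .
\]

Let $(e_k)_{k\in\mathbb N_0^d}$ be the orthonormal cosine basis of $L^2(\Q)$, and put $\|f\|_{(\sigma)}^2=\sum_k(1+|k|)^{2\sigma}\langle f,e_k\rangle^2$. The sum
\[
\sum_{N\ge0}\ \sum_{k\ne0}\ \sum_l\frac{e^{cN/2}}{(1+|k|)^{2d}(1+|l|)^{2d}}\Big(\int_\Q e_k\cdot(e_l\circ\Psi_N)\Big)^2
\]
has finite expectation. Fix an outcome for which it is finite. For $f$ with zero mean, $|\int f\cdot(h\circ\Psi_N)|$ is then bounded by $Ce^{-cN/4}\|f\|_{(d)}\|h\|_{(d)}$, and also by $\|f\|_{(0)}\|h\|_{(0)}$. Splitting $f$ and $h$ at a frequency $e^{\epsilon N}$, with $\epsilon$ small, we obtain
\begin{equation}\label{eq:corr}
\Big|\int_\Q f\cdot(h\circ\Psi_N)\Big|\le Ce^{-c'N}\|f\|_{(1/4)}\|h\|_{(1/4)} .
\end{equation}
By even reflection, $\|h\|_{(1/4)}$ is controlled by $\|h\|_{H^1(\Q)}$, and also by $\|h\|_\infty+\|h\|_{BV(\Q)}$.

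The flow at time $t$ has the form $X\circ\Psi_N$, where $N\ge ct-1$ and $X$ is uniformly bi-Lipschitz. Apply \eqref{eq:corr} with $f=\bar\rho$. The choice $h=(\xi-\xi_\Q)\circ X$ gives $\|\rho(t)\|_{\dot H^{-1}}\le Ce^{-ct}$. The choice $h=\one_{B_r(x)}\circ X$, with $r\le1$, gives $|\fint_{B_r(x)}\rho(t)|\le Cr^{-d}e^{-ct}$. Hence $\G(\rho(t))\le Ce^{-ct/d}$.
\end{proof}

\appendix

\section{Proof of Lemmas \ref{l:select} and \ref{l:balance}}\label{s:app}

\subsection{Proof of Lemma \ref{l:select}}\label{a:select}

We use conditional probabilities to exploit bounded dependence, in the spirit of the local lemma of Erd\H os and Lov\'asz \cite{EL}.

Let $o=(S,J)$ have level $j$ and order $k$. Call an operation $(R,J')$ a \emph{successor} of $o$ if it belongs to a later round, $J'\in\{J,J+1\}$, and $R^*$ meets $S^\nu$. There is $\Delta=\Delta(d,b)$ such that every operation has at most $\Delta$ successors and is a successor of at most $\Delta$ operations. A successor of $o$ has level within two of $j$ and order at most $k+3$. The restrictions to $S^\nu$ of all the maps $X$ in the lemma are determined by the outcomes of the successors.

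Fix everything that precedes the round of $o$, and let the outcomes of $o$ and of its successors be random and independent. Let $F_o$ be the event that \eqref{eq:select} fails for some $i$, $P$, $q$, $X$. We first estimate its probability.

Let $f$ be the solution issued from $\varphi_i$ at the beginning of the round of $o$, and let $\Psi$ be the end map of $o$. For a fixed instant of a fixed later round,
\[
\int_q\big(\sigma_i(o)\one_P\big)\circ X^{-1}=\int_{S^\nu}(f-\mu_i(o))\cdot(h\circ\Psi),\qquad h=\one_P\cdot(\one_q\circ X),
\]
and $h$ is independent of $\Psi$. By \eqref{eq:mixer} and Chebyshev's inequality, the average in \eqref{eq:select} exceeds $\frac12\lambda^{2k}$ in modulus with probability at most $16\lambda^{-(4d+4)k}e^{-Ak}$.

Before slowing down, a round containing a successor lasts at most $C(Ak)^{3d}$, and its velocity is at most $C\lambda^j$. Estimating the flux through $\partial q$ shows that the average is Lipschitz in time with constant $C\lambda^{-2k}$. It therefore suffices to check $C(Ak)^{3d}\lambda^{-4k}$ instants. There are $k$ values of $i$, boundedly many $P$, and at most $C\lambda^{-2dk}$ tiles $q$ which $X(P)$ can meet. Thus
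\[
\mathbb P(F_o)\le\pi(A):=\sup_{k\ge1}Ck(Ak)^{3d}\lambda^{-(6d+8)k}e^{-Ak},
\]
whatever the past. Choose $A$ so large that $(\Delta+2)^{\Delta+1}\pi(A)<1$.

Now enumerate the operations chronologically, in any order within a round, and fix their outcomes one at a time. From the moment we reach $o$, we keep track of the probability $p_o$ of $F_o$ given the choices made so far. Initially $p_o\le\pi(A)$. A single choice affects at most $\Delta+1$ of these numbers, and the expectation of each new value equals the old one. By Markov's inequality, some outcome multiplies each of them by at most $\Delta+2$. We choose such an outcome.

Each $p_o$ changes at most $\Delta+1$ times, so it stays below $1$. Once all successors of $o$ have been fixed, $p_o$ equals $0$ or $1$. Hence it equals $0$, and $F_o$ does not occur. \qed

\subsection{Proof of Lemma \ref{l:balance}}\label{a:balance}

Yao and Zlato\v s \cite{YZ} balance cells by combining rotations with the intermediate value theorem. Their balancing is exact when the flow may slide along the boundary of the cell. To obtain exactness with compactly supported motions, we pass on to each boundary tile a supply of nearly constant material of both signs.

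We will use the following standard fact. \emph{Given disjoint closed cubes in $\Q$, and translates of them which are again disjoint and contained in $\Q$, there is a motion in $\Q$ whose end map performs these translations.} To see this, shrink the cubes, move them without collisions, and expand them again. This gives a compactly supported isotopy whose last map has the required form. Moser's theorem \cite{Mo} in the connected complement of the target cubes makes the last map volume-preserving. Its parametric version in $\Q$ then corrects the whole isotopy without changing the endpoints.

\emph{Step 1: Reservoirs.} For a cube $R$ of side $r$ and $f\in BV(R)$, put $\tau(R)=r^{1-d}|Df|(R)$. The Poincar\'e inequality reads $\fint_R|f-f_R|\le C_P\tau(R)$. Let $\Gamma=2^{d+3}C_P$. Given $\eta>0$, we call $R$ an \emph{$a$-reservoir} if
\[
|f_R-a|+\Gamma\tau(R)\le\eta .
\]
This notion is invariant under translations and dilations, and it implies $\fint_R|f-a|\le\eta$.

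Divide a reservoir $R$ into $b^d$ equal cubes, its \emph{children}. By Markov's inequality, all but at most $2^{-d-1}b^d$ children $R'$ satisfy
\[
\tau(R')\le2^{d+2}\lambda\,\tau(R)\qquad\text{and}\qquad|f_{R'}-f_R|\le2^{d+2}C_P\tau(R).
\]
If $b\ge2^{d+3}$, these children are again $a$-reservoirs. Among the $2^{-d}b^d$ children in even positions we thus find at least $2^{-d-1}b^d$ reservoirs, and they have pairwise disjoint closures.

Almost every $x\in\Q$ is a Lebesgue point of $\bar\rho$ with irrational coordinates at which $|D\bar\rho|(B_r(x))=O(r^d)$. Choose two such points, with values $a_+>0>a_-$. Note that
\begin{equation}\label{eq:signs}
|a_++a_-|<a_+-a_- .
\end{equation}
We take $\eta$ small and $b$ large, depending only on $a_\pm$ and $d$. For a large $k\ge1$, the tiles of $\T_k$ containing the two points are reservoirs. Fix such a $k$ and put $r=\lambda^k$.

Let $\mathcal F$ consist of the functions $f$ with zero mean and $|f|\le1$ which have an $a_+$-reservoir $R_+\in\T_k$ and an $a_-$-reservoir $R_-\in\T_k$, with disjoint closures contained in $\Q$. If $k$ was chosen large enough, then $\bar\rho\in\mathcal F$.

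\emph{Step 2: Distribution of the reservoirs.} Let $f\in\mathcal F$. List the tiles of $\T_1$ as $S_1,\dots,S_{b^d}$, so that consecutive tiles share a face. We prescribe two families of translations.
\begin{itemize}
\item To each tile of $\B_1$ we send one child of $R_+$ and one child of $R_-$, chosen among the reservoirs found in Step 1. Their destinations are tiles of $\T_{k+1}$ with disjoint closures, near the centre of that tile.
\item From $2^{d+2}$ further such children of each sign we obtain $2b^d$ reservoirs of each sign with side $\ell=r\lambda^2$. A \emph{valve} is a pair of them, of opposite signs, sent to two tiles of $\T_{k+2}$ which are adjacent across the common face of $S_i$ and $S_{i+1}$. Near the centre of each of these faces we place two disjoint valves, one with its positive cube in $S_i$ and one with its negative cube in $S_i$.
\end{itemize}
This is possible once $2^{-d-1}b^d\ge2db^{d-1}+2^{d+2}$. The cubes used fill the same fraction of $R_+$ and of $R_-$, and this fraction is at most $C_d\lambda$.

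\emph{Step 3: Approximate balancing.} Let $E$ be the complement in $\Q$ of the cubes used in Step 2, and put $E_\pm=E\cap R_\pm$, so that $|E_+|=|E_-|$. Let $M_i$ be the integral of $f$ over the cubes sent to $S_i$, and put $M=\sum_iM_i=-\int_Ef$. Let $v_i|E|$ be the volume left free in $S_i$. Then $\sum_iv_i=1$ and
\begin{gather*}
|v_i-\lambda^d|\le C_d\lambda^{d+1},\qquad|M|\le C_d\lambda r^d,\qquad|M_i|\le\big(|a_++a_-|+2\eta+C_d\lambda\big)(r\lambda)^d,\\
H:=\int_{E_+}f-\int_{E_-}f\ge(a_+-a_--2\eta-C_d\lambda)\,r^d .
\end{gather*}
On $E$ define
\[
\theta_i=v_i+\frac{v_iM-M_i}{H}\,(\one_{E_+}-\one_{E_-}).
\]
By \eqref{eq:signs} we have $\theta_i\ge0$ when $\eta$ and $\lambda$ are small. Moreover
\[
\sum_i\theta_i=1,\qquad\int_E\theta_i=v_i|E|,\qquad\int_Ef\theta_i=-M_i .
\]

Cut $E$ into $N$ tiles of a very fine tiling, on each of which the $\theta_i$ are constant. Assign each fine tile independently to $S_i$ with probability $\theta_i$. The volume and the integral of $f$ assigned to $S_i$ have expectations $v_i|E|$ and $-M_i$, and variances at most $1/N$. So there is an assignment for which all deviations are at most $C_bN^{-1/2}$. By reassigning tiles of total volume at most $C_bN^{-1/2}$, we make the volumes exact. We then match the fine tiles assigned to $S_i$ with the fine tiles of the free part of $S_i$.

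Shrink the fine tiles and the valve cubes slightly about their centres, but not the reservoirs of the first family. We now have disjoint closed cubes in $\Q$ with disjoint destinations, and we translate them by a motion. Let $f_1$ be the transported function. Given $\omega>0$, we can fix the fine tiling and the shrinking factor independently of $f$ so that
\[
\Big|\int_{S_i}f_1\Big|\le\omega\quad\text{for all }i,\qquad\fint|f_1-a_\pm|\le2\eta\quad\text{on each cube of each valve}.
\]
Only finitely many configurations of cubes can occur as $f$ ranges over $\mathcal F$. The length of the motion is therefore bounded independently of $f$.

\emph{Step 4: Exact balancing.} A valve between $S_i$ and $S_{i+1}$ contains a ball $V$ of radius $\ell/2$, centred on the common face of its two cubes. Fix a plane containing the normal to that face. Rotate each concentric sphere of radius $\varrho$ parallel to this plane by the angle $\vartheta\chi(\varrho)$, where $\chi$ is smooth, equals one for $\varrho\le(1-\eta)\ell/2$, and vanishes near $\ell/2$ and beyond. For $\vartheta\in[0,\pi]$ this is the end map of a motion of bounded length in $V$.

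The amount of $f_1$ transferred from $S_i$ to $S_{i+1}$ depends continuously on $\vartheta$. It vanishes for $\vartheta=0$, and for $\vartheta=\pi$ it equals
\[
\pm\tfrac12(a_+-a_-)|V|+O(\eta\ell^d),
\]
with the sign given by the orientation of the valve. For small $\eta$, the two valves on a face can thus transfer any amount of modulus at most $\frac14(a_+-a_-)|V|$. Take $\omega=\frac14b^{-d}(a_+-a_-)|V|$. For every $i<b^d$, transfer the amount $\sum_{l\le i}\int_{S_l}f_1$ from $S_i$ to $S_{i+1}$. Since $f_1$ has zero mean on $\Q$, every $S_i$ now has zero mean, which is (a). The reservoirs delivered to the tiles of $\B_1$ have only been translated, which gives (b). \qed

\end{document}
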